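# Global bounded solutions for volume-surface reaction-diffusion systems with reversible reactions of arbitrary order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove global existence and uniform boundedness of classical solutions for volume-surface systems whose reactions have arbitrarily high order. The first result treats one reversible mass-action reaction on the boundary, among any number of volume and surface species, under two explicit inequalities on its molecularities. It covers every wall reaction that changes the number of molecules and every site-conserving adsorption reaction. The second result treats networks: for entropy-dissipating systems, the intermediate sum condition only needs to hold modulo one additional linear combination of the nonlinearities. Dimension, diffusion coefficients and size of the data are unrestricted. The proofs use duality in Morrey spaces and a local entropy inequality whose reference state is adapted to the scale of a hypothetical singularity.

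## 1. Introduction and Main Results

### 1.1. Problem setting

For $m_1\ge1$ and $m_2\ge0$, consider

$$
\begin{cases}
\partial_tu_i=d_i\Delta u_i+F_i(u)&\text{in }\Omega,\quad i=1,\dots,m_1,\\
d_i\partial_\eta u_i=G_i(u,v)&\text{on }M,\quad i=1,\dots,m_1,\\
\partial_tv_j=\delta_j\Delta_Mv_j+H_j(u,v)&\text{on }M,\quad j=1,\dots,m_2,
\end{cases}\tag{1.1}
$$

where $\eta$ is the outer normal and $\Delta_M$ is the Laplace-Beltrami operator. We use the following assumptions.

- **(O)** $\Omega\subset\mathbb R^n$, $n\ge2$, is a smooth bounded domain, and $M=\partial\Omega$.
- **(D)** All $d_i$ and $\delta_j$ are positive.
- **(F)** $F,G,H$ are locally Lipschitz on the nonnegative orthant. They are quasi-positive, that is, $F_i,G_i\ge0$ if $u_i=0$, and $H_j\ge0$ if $v_j=0$. Moreover $|F|+|G|+|H|\le C(1+|u|+|v|)^p$ for some $p\ge1$.
- **(E)** There are constants $u_i^*,v_j^*>0$ such that, on the positive orthant,
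$$\sum_iF_i\log\frac{u_i}{u_i^*}\le0,\qquad \sum_iG_i\log\frac{u_i}{u_i^*}+\sum_jH_j\log\frac{v_j}{v_j^*}\le0.$$

Initial data $(u_0,v_0)$ are called *admissible* if they are nonnegative, of class $C^2$, and satisfy $d_i\partial_\eta u_{0,i}=G_i(u_0,v_0)$ on $M$.

The guiding example is a reversible reaction on $M$ between volume species $\mathcal U_i$ and surface species $\mathcal V_j$,

$$\sum_i\alpha_i\,\mathcal U_i+\sum_j\beta_j\,\mathcal V_j\ \rightleftharpoons\ \sum_i\alpha_i'\,\mathcal U_i+\sum_j\beta_j'\,\mathcal V_j,\tag{1.2}$$

with nonnegative integer coefficients. Put $\nu=\alpha'-\alpha$ and $\mu=\beta'-\beta$. The law of mass action gives, with $k_\pm>0$,

$$F=0,\qquad G_i=\nu_iR,\qquad H_j=\mu_jR,\qquad R=k_+u^\alpha v^\beta-k_-u^{\alpha'}v^{\beta'}.\tag{1.3}$$

Then (F) holds, and (E) holds for any positive zero $(u^*,v^*)$ of $R$. We denote the molecularities by

$$a=\sum_i\alpha_i,\qquad a'=\sum_i\alpha_i',\qquad b=\sum_j\beta_j,\qquad b'=\sum_j\beta_j'.$$

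### 1.2. State of the art

Morgan and Tang [MT] obtained global classical solutions of (1.1) under an *intermediate sum condition*. It requires triangular combinations of the nonlinearities to be bounded above by polynomials of low degree. The degree must be below $1+2/n$ in the volume, below $1+1/n$ for the fluxes, and at most $1+4/(n+1)$ on the surface. The last bound can be raised if the $\delta_j$ are close to each other, and Yang and Tang [YT] replaced it by any degree below $2$ when $n\ge4$. Models of heterogeneous catalysis are treated under similar triangular conditions in [BKMS, AB].

For (1.2) with disjoint sides, these conditions fail as soon as both sides contain at least two molecules. The reaction $\alpha\,\mathcal U\rightleftharpoons\beta\,\mathcal V$ is globally well posed for all exponents [FLT, Di], but the comparison principle behind this fact needs two species. For interface reactions of arbitrary order without surface species, Hopf and Tang [HT] recently constructed renormalised solutions, which are not known to be bounded.

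For systems in domains with no-flux conditions, quadratic reactions are globally well posed [So, CGV, FMT], and (E) gives renormalised solutions for any growth [Fi]. Mass dissipation alone does not exclude blow-up [PS]. See [P] for a survey.

### 1.3. Main results and Key ideas

**Theorem 1.1** ((O)-(D)). *Consider (1.1) with the nonlinearities (1.3). Assume that $\gamma:=a-a'>0$ and*

$$b'-b<\tfrac32\,\gamma,\qquad b\,(a'-2)<\gamma.\tag{1.4}$$

*Then for all admissible data there is a unique global nonnegative classical solution, and*

$$\sup_{t\ge0}\big(\|u(t)\|_{L^\infty(\Omega)}+\|v(t)\|_{L^\infty(M)}\big)<\infty.\tag{1.5}$$

The conditions (1.4) put no upper bound on the order. They are void for wall reactions, where $b=b'=0$. They hold whenever $a'\le2$ and $b'\le b$. They also allow equimolar reactions such as $\mathcal U_1+2\,\mathcal U_2\rightleftharpoons2\,\mathcal V_1+\mathcal V_2$.

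The second result concerns general systems. Let $m=m_1+m_2$. A matrix is *unit triangular* for a given ordering of the species if it is lower triangular with diagonal entries $1$. Its other entries may have either sign.

- **(I)** The $m$ species can be ordered so that, for every $\theta\in(0,1)$, there are a unit triangular matrix $\mathsf A$, a vector $\lambda\in[0,\infty)^m$ and $L\ge0$ with
$$
\begin{aligned}
\mathsf A\begin{bmatrix}F\\0\end{bmatrix}&\le\lambda\sum_iF_i+L(1+|u|)\vec1,\\
\mathsf A\begin{bmatrix}G\\H\end{bmatrix}&\le\lambda\Big(\sum_iG_i+\theta\sum_jH_j\Big)+L(1+|u|+|v|)\vec1.
\end{aligned}
$$
- **(II)** If $m_2\ge1$, there is a matrix $\mathsf B$, unit triangular for some ordering of the volume species, with
$$\mathsf BF\le L(1+|u|)\vec1,\qquad \mathsf BG\le L(1+|u|)(1+|v|)^p\,\vec1.$$

**Theorem 1.2** ((O)-(D)-(F)-(E)-(I)-(II)). *For all admissible data, (1.1) has a unique global nonnegative classical solution, and (1.5) holds.*

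For $\lambda=0$, (I) is the linear intermediate sum condition. The sums multiplying $\lambda$ may have any order and need not have a sign.

**Remark 1.1.**

- Theorem 1.1 remains true, with the same proof, if $R$ is multiplied by a bounded, nonnegative, locally Lipschitz function of $(u,v)$. This includes Langmuir-Hinshelwood rate laws. For $n=2$, the factor $3/2$ in (1.4) can be replaced by $2$.
- Theorem 1.2 also applies when $m_2=0$ and $G=0$. For single reactions in that setting, global existence is claimed by another method in the preprint [K], which we do not use. Our subject is nonlinear boundary coupling and networks.
- We do not settle all reactions (1.2). In particular, wall reactions with $a=a'\ge2$ are not covered, and we do not know whether (1.4) is optimal.

The main idea is the following. Suppose that the solution concentrates on a ball of radius $\rho$, with volume concentrations of size $Z$. The flux then changes the surface concentrations by about $\rho Z$. If the entropy is measured relative to these two levels, the inequality (E) becomes, in a weak sense,

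$$\log Z\sum_iG_i+\log(\rho Z)\sum_jH_j\ \le\ \text{terms without a large logarithm}.$$

Dividing by $\log Z$ gives a new *linear* inequality between the nonlinearities, with $\theta=\log(\rho Z)/\log Z$. For (1.2) it gives $R$ a sign at the concentration scale. The proofs have three steps.

- **Step 1.** If a Morrey norm of a species is large, its source term is large when tested against a nonnegative function at one particular scale.
- **Step 2.** The entropy inequality at that scale contradicts this. Surface species need care, because they can be large, almost constant or almost zero. The first inequality in (1.4) deals with their growth, and the second with their vanishing.
- **Step 3.** The resulting subcritical Morrey bound implies (1.5).

Testing triangular combinations against dual solutions is the classical duality method [P, MT]. Morrey non-concentration was used for mass dissipating systems in [YKSTZ], and the local entropy balance in [CGV, So, Fi, BDD]. Here the reference state of the entropy is tied to the extremal scale, with different scalings in the volume and on the surface.

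**Organization of the paper.** Section 2 contains the entropy estimates and Section 3 the duality method. The theorems are proved in Section 4. Section 5 gives applications.

**Notation.** The assumptions of each statement are listed after its number.

- We write $w=(u,v)$ and $w^*=(u^*,v^*)$. The species $w_k$ lives on $\Omega_k\in\{\Omega,M\}$, of dimension $n_k\in\{n,n-1\}$. Its diffusion coefficient is $d_k$ and its diffusion operator is $D_k$.
- Integrals and gradients of $w_k$ are taken on $\Omega_k$, and $\iint$ includes time.
- The source terms act on a function $\phi$ by
$$\langle S_i,\phi\rangle=\iint_\Omega F_i\phi+\iint_MG_i\phi,\qquad\langle S_{m_1+j},\phi\rangle=\iint_MH_j\phi .$$

## 2. Local entropy estimates

**Theorem 2.1** ((O)-(D)-(F); [SM, Theorem 3.2], [MT, Theorem 2.1]). *For admissible data, (1.1) has a unique nonnegative classical solution on a maximal interval $[0,T_{\max})$. It is bounded on compact subintervals and of class $C^{2,1}$ up to the boundary for $t>0$. If $T_{\max}<\infty$, it is unbounded.*

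Fix $0<\tau<\min\{1,T_{\max}\}$. Fix $\rho_0\le\sqrt\tau/2$, small in terms of $\Omega$. For $T\in(\tau,T_{\max})$ put

$$U=16+\sup_{t\le T}\big(\|u(t)\|_\infty+\|v(t)\|_\infty\big),\qquad V=\sup_{t\le T}\|v(t)\|_\infty,$$

and define the Morrey norms

$$N_k(\sigma)=\sup\Big\{\rho^{\sigma-n}\int_{B_\rho(x)}w_k(t)\ :\ x\in\overline\Omega,\ 0<\rho\le\rho_0,\ 0\le t\le T\Big\}.$$

They are finite for $\sigma\ge n-n_k$. Constants may depend on the system, the data, $\tau$ and the chosen exponents, **but never on $T$**. Both theorems therefore follow from the estimate $U\le C$. Note that $|w|\le C$ on $[0,\tau]$.

Let $h(s)=s\log s-s+1$. Then $0\le h(s)\le(s-1)^2$.

**Lemma 2.1** ((O)-(D)-(F)-(E)). *Let $Z_k>0$ be constants and $h_k=Z_kh(w_k/Z_k)$. Let $0<t_1<t_0\le T$, and let $0\le\phi\in C^{2,1}(\overline\Omega\times[t_1,t_0])$ satisfy $\partial_\eta\phi\ge0$ on $M$. Then*

$$\sum_k\Big(\Big[\int h_k\phi\Big]_{t_1}^{t_0}+4d_k\iint|\nabla\sqrt{w_k}|^2\phi+\log\frac{Z_k}{w_k^*}\,\langle S_k,\phi\rangle\Big)\le\sum_k\iint h_k(\partial_t+D_k)\phi.\tag{2.1}$$

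*Proof.* Suppose first that $w>0$. Multiply the equation for $w_k$ by $\phi\log(w_k/Z_k)$ and integrate by parts twice. The boundary terms $-d_i\iint_Mh_i\,\partial_\eta\phi$ are nonpositive. In the source terms write
$$\log\frac{w_k}{Z_k}=\log\frac{w_k}{w_k^*}-\log\frac{Z_k}{w_k^*},$$
and apply (E) to the first part.

In general, do the same with $w_k+\varepsilon$. Since the nonlinearities are locally Lipschitz, applying (E) at $w+\varepsilon\vec1$ causes an error $O(\varepsilon|\log\varepsilon|)$. Let $\varepsilon\to0$. ∎

Taking $Z_k=w_k^*$ and $\phi=1$ bounds the total entropy. Since $s\le C(1+h(s))$, this gives

$$\sup_{t\le T}\|w_k(t)\|_{L^1}\le C.\tag{2.2}$$

If $F=0$, each $u_i$ solves a heat equation in $\Omega$. The interior mean value inequality then gives, for $t\ge\tau/2$,

$$u_i(x,t)\le Cr^{-n}\sup_{s\le t}\int_{B_r(x)}u_i(s),\qquad r=\min\{\operatorname{dist}(x,M),\rho_0\}.\tag{2.3}$$

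The next bound is independent of the dimension. It is the source of the factor $3/2$ in (1.4).

**Lemma 2.2** ((O)-(D)-(F)-(E)). *If $F=0$, then $N_i(\ell)\le C$ for all $i\le m_1$ and all $\ell>\min\{n,3\}$.*

*Proof.* For $\ell\ge n$ this is (2.2). So let $3<\ell<n$ and $\kappa=n-\ell$. Fix $x\in M$ and $0<\rho\le\operatorname{diam}\Omega$, and put
$$\varrho(y)=(\rho^2+|y-x|^2)^{1/2},\qquad f=\varrho^{-\kappa}.$$

The trace of $\nabla^2f$ on any subspace of dimension $d$ is at most $-\kappa(d-\kappa-2)\varrho^{-\kappa-2}$. Here $d-\kappa-2>0$ for $d\ge n-1$. Also $|\eta(y)\cdot(y-x)|\le C|y-x|^2$ on $M$, so that $|\partial_\eta f|\le C_0f$.

Choose $\omega\in C^\infty(\overline\Omega)$ with $\omega=0$ and $\partial_\eta\omega=C_0$ on $M$, and let $\psi=e^\omega f$. Then $\partial_\eta\psi\ge0$, and for every species
$$D_k\psi\le-c\varrho^{-\kappa-2}+C\varrho^{-\kappa-1}\le-\psi+C,$$
uniformly in $x$ and $\rho$.

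Apply (2.1) on $[\tau,t]$ with $Z_k=w_k^*$ and $\phi=e^t\psi$. The total entropy is bounded, and so are $\int_\Omega\psi$ and $\int_M\psi$. We obtain $\sum_k\int h_k(t)\psi\le C$. Hence
$$\int_{B_\rho(x)}u_i(t)\le C\rho^{n-\ell}\qquad\text{for }x\in M.$$

This also controls every ball $B_\rho(x)$ with $\operatorname{dist}(x,M)\le2\rho$. By (2.3) it further gives $u_i\le C\operatorname{dist}(\cdot,M)^{-\ell}$, which controls the remaining balls. ∎

## 3. Duality method

Put $e_{x,\rho}(y)=e^{-|y-x|/\rho}$. For $\rho\le\rho_0$, a *$\rho$-test function at $x$* is a function $\phi\in C^{2,1}(\overline\Omega\times[t_1,t_0])$, with $\tau/2\le t_0\le T$ and $0<t_0-t_1\le\rho^2$, such that

$$\partial_\eta\phi=0\text{ on }M,\qquad|\phi|+\rho|\nabla\phi|+\rho^2|\nabla^2\phi|+\rho^2|\partial_t\phi|\le e_{x,\rho}.$$

Fix a smooth nonincreasing function $\chi$ with $\chi=1$ on $[0,1/4]$ and $\chi=0$ on $[1,\infty)$. A function on $M$ that satisfies the above bounds for tangential derivatives is extended to $\overline\Omega$ by
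$$\phi(\pi y,t)\,\chi\big(\operatorname{dist}(y,M)/\rho\big),$$
where $\pi$ is the nearest point projection. The extension is a bounded multiple of a $\rho$-test function, and it is nonnegative if $\phi$ is.

**Lemma 3.1** ((O)-(D)-(F)). *For every $\rho$-test function $\phi$ and every $\sigma\ge n-n_k$,*

$$\int w_k(t)\,e_{x,\rho}+|\langle S_k,\phi\rangle|\le CN_k(\sigma)\rho^{n-\sigma}.\tag{3.1}$$

*Proof.* The first term is estimated by summing over a lattice of cubes of diameter $\rho/2$. For the second, use
$$\langle S_k,\phi\rangle=\Big[\int w_k\phi\Big]_{t_1}^{t_0}-\iint w_k(\partial_t+D_k)\phi$$
together with $|(\partial_t+D_k)\phi|\le C\rho^{-2}e_{x,\rho}$. ∎

Let $K_k(x,y,t)$ be the heat kernel of $D_k$, with Neumann conditions in the volume. We use the classical small-time bounds [LSU, CK, BGV]

$$
\begin{gathered}
|\partial_t^j\nabla_y^lK_k|\le Ct^{-(n_k+2j+l)/2}e^{-c|x-y|^2/t}\quad(2j+l\le2),\\
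K_k\ge ct^{-n_k/2}\quad\text{if }|x-y|\le2\sqrt t.
\end{gathered}\tag{3.2}
$$

On $M$, each additional derivative in $x$ costs a factor $t^{-1/2}$.

Given $x\in\overline{\Omega_k}$, $t_0\in[\tau/2,T]$ and $0\le r\le\rho\le\rho_0$, set
$$\Gamma(y,s)=K_k(x,y,t_0-s+r^2),\qquad\zeta_\rho(s)=\chi\big((t_0-s)/\rho^2\big).$$
Testing the equation for $w_k$ with $\zeta_\rho\Gamma$ gives

$$
\begin{gathered}
\big(e^{r^2D_k}w_k(t_0)\big)(x)=\langle S_k,\zeta_\rho\Gamma\rangle+\iint w_k\zeta_\rho'\Gamma,\\
\Big|\iint w_k\zeta_\rho'\Gamma\Big|\le CN_k(\sigma)\rho^{n-n_k-\sigma}.
\end{gathered}\tag{3.3}
$$

The following facts are immediate from (3.2).

- **(K1)** $(\zeta_\rho-\zeta_{\rho/2})\Gamma$ is $C\rho^{-n_k}$ times a nonnegative $\rho$-test function.
- **(K2)** If $\rho=\Lambda r$ with $\Lambda\ge1$, then $\zeta_\rho\Gamma$ is $C_\Lambda\rho^{-n_k}$ times a nonnegative $\rho$-test function.
- **(K3)** For surface species, (K1) and (K2) also hold for $\nabla_x^j\Gamma$, with an extra factor $\rho^{-j}$ and without the sign.
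- **(K4)** For volume species, $\iint_\Omega\zeta_\rho\Gamma+\iint_M\zeta_\rho\Gamma\le C\rho$. For surface species, $\iint_M\zeta_\rho\Gamma\le\rho^2$.

The next lemma is a converse of Lemma 3.1. It is essential that the test function is nonnegative.

**Lemma 3.2** ((O)-(D)-(F)-(E)). *Let $n-n_k<\sigma<n$. There are $c,N_0>0$ with the following property. If $N_k(\sigma)\ge N_0$, then there are $x$, $t_0\in[\tau,T]$, $\rho\le\rho_0$ and a $\rho$-test function $\phi\ge0$ at $x$, defined on $[t_0-\rho^2,t_0]$ and vanishing at time $t_0-\rho^2$, such that*

$$\langle S_k,\phi\rangle\ge cN_k(\sigma)\rho^{n-\sigma},\qquad\int_{B_\rho(x)}w_k(t_0)\ge cN_k(\sigma)\rho^{n-\sigma}.\tag{3.4}$$

*Proof.* Write $N_k=N_k(\sigma)$. Choose a ball of radius $r$ and a time $t_0$ at which the mass of $w_k$ in the ball is at least $\frac12N_kr^{n-\sigma}$. Take $x\in\overline{\Omega_k}$ in this ball.

If $N_0$ is large, then $t_0\ge\tau$, because $w$ is bounded on $[0,\tau]$. Moreover, $r$ is as small as we wish, by (2.2). For $\rho=\Lambda r$ with $\Lambda\ge2$, (3.2) and (3.3) give
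$$\langle S_k,\zeta_\rho\Gamma\rangle\ge\big(c_1-C\Lambda^{n-n_k-\sigma}\big)N_kr^{n-n_k-\sigma}.$$
Fix $\Lambda$ so that the bracket is at least $c_1/2$. Then fix $N_0$ so that $\rho\le\rho_0$. The first inequality in (3.4) follows from (K2). The second holds because $B_\rho(x)$ contains the chosen ball. ∎

The last lemma turns Morrey bounds into pointwise bounds.

**Lemma 3.3** ((O)-(D)-(F)). *Let $\mathsf B$ be a fixed unit triangular matrix for the volume species. Suppose that $\mathsf BF\le\Xi\vec1$ and $\mathsf BG\le\Xi\vec1$ along the solution up to time $T$, for a number $\Xi\ge0$. Then, for $\sigma\ge0$ and $0<\rho\le\rho_0$,*

$$\sup_{t\le T}\|u(t)\|_\infty\le C(\log U)^{m_1}\Big(1+\rho\,\Xi+\rho^{-\sigma}\max_{i\le m_1}N_i(\sigma)\Big).$$

*Proof.* Number the species in the order given by $\mathsf B$, and let $U_i=\sup u_i$. Use (3.3) with $r=0$. Choose an integer $l\le C\log U$ with $2^{-l}\le U^{-p}$, and put $\rho_1=2^{-l}\rho$. By (F) and (K4),
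$$|\langle S_i,\zeta_{\rho_1}\Gamma\rangle|\le C.$$

The remaining part $\Gamma_1=(\zeta_\rho-\zeta_{\rho_1})\Gamma$ is nonnegative. Row $i$ of $\mathsf B$ and (K4) therefore give
$$\langle S_i,\Gamma_1\rangle\le C\rho\,\Xi+C\sum_{k<i}|\langle S_k,\Gamma_1\rangle|.$$

The function $\Gamma_1$ is a sum of $l$ pieces of type (K1). By (3.1) with exponent $0$, each piece contributes at most $CU_k$ to $|\langle S_k,\Gamma_1\rangle|$. Hence
$$U_i\le C\big(1+\rho\,\Xi+\rho^{-\sigma}N_i(\sigma)\big)+C\log U\sum_{k<i}U_k.$$
The claim follows by induction on $i$. ∎

## 4. Proof of main results

### 4.1. Proof of Theorem 1.1

In this subsection the nonlinearities are given by (1.3). Since $\sum_i\nu_i=-\gamma<0$, we may assume that $\nu_1<0$. Every $S_k$ is then a constant multiple of $S_1$. For $0<\sigma<1$, write
$$N=N(\sigma)=1+\max_{i\le m_1}N_i(\sigma).$$

**Lemma 4.1** ((O)-(D)-(1.3)). *We have $N\le C(1+N_1(\sigma))$ and $V\le CN$. For $t,t'\in[\tau/2,T]$,*

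$$u_i(x,t)\le CN\operatorname{dist}(x,M)^{-\sigma},\tag{4.1}$$

$$|v_j(x,t)-v_j(x',t')|\le CN\big(|x-x'|+|t-t'|^{1/2}\big)^{1-\sigma}.\tag{4.2}$$

*Proof.* If $N_i(\sigma)\ge N_0$, then (3.4) for $S_i$ and (3.1) for $S_1$ give $N_i(\sigma)\le CN_1(\sigma)$. This proves the first claim. The estimate (4.1) is (2.3).

Let $k=m_1+j$ and $v^r=e^{r^2D_k}v_j$. Since $S_k$ is a multiple of $S_1$, every $\rho$-test function satisfies

$$|\langle S_k,\phi\rangle|\le CN\rho^{n-\sigma}.\tag{4.3}$$

Differentiate the identity in (3.3) in $x$, taking $\rho=2^lr\in(\rho_0/2,\rho_0]$. The last term is bounded, by (2.2). Decompose
$$\zeta_\rho=\zeta_r+\sum_{q=1}^l(\zeta_{2^qr}-\zeta_{2^{q-1}r}).$$
Then (K3) and (4.3) give, for $d=1,2$,
$$|\nabla^dv^r|\le C+CN\sum_{q\ge0}(2^qr)^{1-\sigma-d}\le CNr^{1-\sigma-d}.$$

Consequently,
$$|v_j-v^r|\le\int_0^{r^2}|D_kv^{\sqrt s}|\,ds\le CNr^{1-\sigma}.$$
Since $v^{\rho_0}\le C$ by (2.2), we get $V\le CN$.

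For $0<t'-t\le r^2$, the equation for $v_j$ gives
$$v^r(x,t')-v^r(x,t)=\int_t^{t'}D_kv^r(x,s)\,ds+\langle S_k,K_k(x,\cdot,r^2)\rangle,$$
where the pairing is over $[t,t']$. Both terms are bounded by $CNr^{1-\sigma}$, the second one by (4.3).

Choosing $r=|x-x'|+|t-t'|^{1/2}$ proves (4.2) when $r\le\rho_0$. For larger $r$, it follows from $V\le CN$. ∎

**Proposition 4.1** ((O)-(D)-(1.3)). *Let $0<\sigma<1$. If $N=N(\sigma)$ exceeds a certain constant, there is $\rho\le\rho_0$ such that $Z=N\rho^{-\sigma}$ satisfies*

$$\gamma\log Z+b\log(\rho Z)-b'\log(V+\rho Z)\le C,\tag{4.4}$$

$$Z\le CN_1(s)\rho^{-s}\quad\text{for every }s\ge0.\tag{4.5}$$

*Proof.* By Lemma 4.1, $N_1(\sigma)\ge cN$ when $N$ is large. Apply Lemma 3.2 to $u_1$. The second inequality in (3.4) gives (4.5). As $\nu_1<0$, the first gives

$$-\iint_MR\phi\ge cZ\rho^n.\tag{4.6}$$

Let $\bar x\in M$ be a point nearest to $x$. We apply (2.1) to $\phi$ with the reference levels
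$$Z_i=Z\quad(i\le m_1),\qquad Z_{m_1+j}=v_j(\bar x,t_0)+\rho Z.$$

We first bound the relative entropies on $[t_0-\rho^2,t_0]$. Fix $\sigma'\in(\sigma,1)$. From $h(s)\le C(1+s^{\sigma'/\sigma})$ and (4.1),
$$h_i\le CZ\Big(1+\big(\rho/\operatorname{dist}(\cdot,M)\big)^{\sigma'}\Big)\qquad(i\le m_1).$$
For $y\in M$ we have $|y-\bar x|\le2|y-x|$. So $h(s)\le(s-1)^2$ and (4.2) give
$$h_{m_1+j}\le\frac{(v_j-Z_{m_1+j})^2}{Z_{m_1+j}}\le C\rho Z\big(1+|y-x|/\rho\big)^2.$$
In both cases $\int h_ke_{x,\rho}\le CZ\rho^n$. Hence the right-hand side of (2.1) is at most $CZ\rho^n$.

On the left-hand side of (2.1), the first two terms are nonnegative, because $\phi$ vanishes at the lower time. Since $R(w^*)=0$, the third term sums to $-W\iint_MR\phi$, where
$$W=\log\frac{k_+}{k_-}+\gamma\log Z+\sum_j(\beta_j-\beta_j')\log Z_{m_1+j}.$$
By (4.6) we conclude that $W\le C$. Finally, $\rho Z\le Z_{m_1+j}\le V+\rho Z$, which gives (4.4). ∎

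*Proof of Theorem 1.1.*

**Step 1: the surface concentrations are bounded.** By the first inequality in (1.4), we can choose $\sigma_1<1$ close to $1$ and $\ell>3$ close to $3$ such that
$$c_1:=\gamma\sigma_1-b(1-\sigma_1)>0,\qquad c_2:=\gamma+b-b'+\frac{c_1}{\ell-\sigma_1}>0.$$
Indeed, $c_2\to\frac32\gamma+b-b'$ as $\sigma_1\to1$ and $\ell\to3$.

Suppose that $N=N(\sigma_1)$ is large, and apply Proposition 4.1. Since $V+\rho Z\le CN$, (4.4) becomes
$$(\gamma+b-b')\log N+c_1\log\frac1\rho\le C.$$
By (4.5) and Lemma 2.2, $N\le C\rho^{\sigma_1-\ell}$. Therefore $c_2\log N\le C$. So $N(\sigma_1)\le C$ in any case, and Lemma 4.1 gives $V\le C$.

For $n=2$ one can take $\ell$ close to $2$, which gives the improvement stated in Remark 1.1.

**Step 2: a subcritical Morrey bound.** The second inequality in (1.4) says that $(a'-1)\,b/(\gamma+b)<1$. Hence there is $\sigma\in(0,1)$ with
$$\sigma>\frac b{\gamma+b},\qquad(a'-1)\sigma<1.$$

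Suppose that $N=N(\sigma)$ is large, and apply Proposition 4.1 again. By (4.5) with $s=\sigma_1$ and Step 1, we now have $V+\rho Z\le C$. So (4.4) gives
$$(\gamma+b)\log N+\big(\gamma\sigma-b(1-\sigma)\big)\log\frac1\rho\le C.$$
The second term is nonnegative. Thus $N(\sigma)\le C$.

**Step 3: conclusion.** Since $V\le C$ and $\nu_1<0$,
$$G_1\le CU^{a'},\qquad G_i-\frac{\nu_i}{\nu_1}G_1=0\quad(i\ge2).$$
Apply Lemma 3.3 with $\Xi=CU^{a'}$ and $\rho=\rho_0U^{-a'/(1+\sigma)}$. It yields
$$U\le C(\log U)^{m_1}U^{a'\sigma/(1+\sigma)}.$$
The exponent of $U$ on the right is less than $1$, because $(a'-1)\sigma<1$. Hence $U\le C$. ∎

### 4.2. Proof of Theorem 1.2

The pointwise bounds of Lemma 4.1 are no longer available. We use the entropy dissipation instead. Let $\sigma\in(0,1)$ if $m_2=0$, and $\sigma\in(1,3/2)$ if $m_2\ge1$. Put
$$N=1+\max_{k\le m}N_k(\sigma),$$
so that $N\le CU$.

**Lemma 4.2** ((O)-(D)-(F)-(E)). *Let $x\in\overline\Omega$, $\rho\le\rho_0$ and $t_0\in[\tau,T]$. Put $Z=N\rho^{-\sigma}$. Let $Z_k=Z$ for volume species and $Z_k=\rho Z$ for surface species. Then, on the time interval $[t_0-\rho^2,t_0]$,*

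$$\iint Z_kh(w_k/Z_k)\,e_{x,\rho}\le CZ\rho^{n+2}\log\log U,\tag{4.7}$$

$$\iint_\Omega(1+|u|)\,e_{x,\rho}+\iint_M(1+|u|+|v|)\,e_{x,\rho}\le CZ\rho^{n+1}\log U.\tag{4.8}$$

*Proof.* By the lattice summation of Lemma 3.1, it suffices to prove both bounds with $e_{x,\rho}$ replaced by the indicator function of an arbitrary ball $B_{\rho/2}(y)$, $y\in\overline\Omega$. Note that $Z_k\ge1$ and $Z_k\rho^{n_k}=Z\rho^n$.

Apply (2.1) with reference levels $w_k^*$ and the time-independent function $\phi=\rho^nK_1(y,\cdot,\rho^2)$. By (3.2), $\phi$ is a bounded multiple of a $\rho$-test function, and $\phi\ge c$ on $B_\rho(y)$. We also have $w_k^*h(w_k/w_k^*)\le C(1+w_k)\log U$. So (3.1) gives
$$\iint_{B_\rho(y)}|\nabla\sqrt{w_k}|^2\le CZ\rho^n\log U.$$

Let $g$ be $\sqrt{w_k}$ multiplied by a standard cutoff function which equals $1$ on $B_{\rho/2}(y)$ and is supported in $B_\rho(y)$. Then

$$\sup_t\|g\|_{L^2}^2\le Z\rho^n,\qquad\int\|g\|_{H^1}^2\,dt\le CZ\rho^n\log U.\tag{4.9}$$

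With $d=n_k$, the Gagliardo-Nirenberg inequality $\int g^{2+4/d}\le C\|g\|_{H^1}^2\|g\|_{L^2}^{4/d}$ gives
$$\iint_{B_{\rho/2}(y)}(w_k/Z_k)^{1+2/d}\le C\rho^{d+2}\log U.$$
For $s\ge0$ and $\Lambda\ge1$,
$$h(s)\le1+s\log\Lambda+C\Lambda^{-1/d}s^{1+2/d}.$$
The choice $\Lambda=(\log U)^d$ proves (4.7).

In (4.8), the boundary integral of $u$ is estimated by (4.9) and the trace inequality $\int_Mg^2\le C\|g\|_{L^2(\Omega)}\|g\|_{H^1(\Omega)}$. The other terms are bounded directly by the definition of $N$. ∎

**Proposition 4.2** ((O)-(D)-(F)-(E)-(I)). *For every $\varepsilon>0$ we have $N\le C_\varepsilon U^\varepsilon$.*

*Proof.* We first note that $\mathsf A$, $\lambda$ and $L$ in (I) can be taken bounded when $\theta$ ranges over a compact interval $[\theta_0,\theta_1]\subset(0,1)$. Consider the $k$-th rows at the two endpoints. If one of them has $\lambda_k=0$, it serves for every $\theta$. Otherwise their convex combinations serve for all $\theta$ in between.

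Since $N\le CU$, it suffices to exclude that $N\ge U^\varepsilon$ with $U$ large. Assume this, and write $N_k=N_k(\sigma)$. We claim that

$$N_k\le C\sum_{l\prec k}N_l+C\,\frac{\log\log U}{\log U}\,N\qquad\text{for every }k,\tag{4.10}$$

where $\prec$ is the ordering in (I).

This is trivial if $N_k\le N/\log U$. Otherwise $N_k\ge U^{\varepsilon/2}$, and Lemma 3.2 provides $x$, $t_0$, $\rho$ and $\phi$. The mass in (3.4) is at most $C$ by (2.2), and it is also at most $CU\rho^{n_k}$. Since $n-n_k<\sigma<n$, it follows that

$$c\log U\le\log\frac1\rho\le C\log U.\tag{4.11}$$

Let $Z=N\rho^{-\sigma}$. Then $\varepsilon\log U\le\log Z\le C\log U$. If $m_2\ge1$, put
$$\theta=\frac{\log(\rho Z)}{\log Z}.$$
We have $\rho Z\ge N\ge U^\varepsilon$, and (4.11) holds. So $\theta$ lies in a compact subinterval of $(0,1)$ that does not depend on $T$. If $m_2=0$, the value of $\theta$ is irrelevant.

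Apply (2.1) to $\phi$ with the levels $Z_l$ of Lemma 4.2. Drop the first two terms, which are nonnegative. Estimate the right-hand side by (4.7), and the terms $\langle S_l,\phi\rangle\log w_l^*$ by (3.1). After division by $\log Z$ we obtain

$$\Big\langle\sum_{i\le m_1}S_i+\theta\sum_{j\le m_2}S_{m_1+j},\ \phi\Big\rangle\le CZ\rho^n\,\frac{\log\log U}{\log U}.\tag{4.12}$$

Now test the $k$-th row of (I), for this $\theta$, with $\phi\ge0$. Use (3.1) for the species $l\prec k$, (4.12) for the term containing $\lambda_k$, and (4.8) for the linear remainder. Together with (3.4), this gives
$$cN_k\rho^{n-\sigma}\le\langle S_k,\phi\rangle\le C\rho^{n-\sigma}\Big(\sum_{l\prec k}N_l+N\frac{\log\log U}{\log U}+N\rho\log U\Big).$$
By (4.11), $\rho\log U\le1/\log U$ for large $U$. This proves (4.10).

Induction along $\prec$ now yields
$$N\le1+CN\,\frac{\log\log U}{\log U}.$$
This is impossible when $N\ge U^\varepsilon$ and $U$ is large. ∎

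*Proof of Theorem 1.2.* Let $m_2=0$. Apply Lemma 3.3 with the identity matrix, $\Xi=CU^p$ and $\rho=\rho_0U^{-p}$. By Proposition 4.2,
$$U\le C(\log U)^{m_1}U^{\varepsilon+p\sigma}.$$
For small $\varepsilon$ and $\sigma$, this gives $U\le C$.

Let $m_2\ge1$. Apply (3.3) to the surface species, with $r=0$ and $\rho=\rho_0U^{-p}$. By (F) and (K4),
$$V\le C+CNU^{p(\sigma-1)}.$$
Take $\sigma$ close to $1$. Proposition 4.2 then shows that $V\le C_\varepsilon U^\varepsilon$ for every $\varepsilon>0$.

By (II), Lemma 3.3 applies with $\Xi=CU^{1+p\varepsilon}$. We use it with exponent $n$, for which the Morrey norms are bounded by (2.2), and with $\rho=\rho_0U^{-1/(n+1)}$. We obtain
$$U\le CU^\varepsilon+C(\log U)^{m_1}U^{\frac n{n+1}+p\varepsilon}.$$
For small $\varepsilon$, this gives $U\le C$. ∎

## 5. Applications

In each example, all solutions with admissible data are global and satisfy (1.5). This holds for every $n\ge2$ and all positive diffusion coefficients and rate constants.

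### 5.1. Catalytic walls and adsorption

Theorem 1.1 covers every wall reaction with $a\ne a'$, after exchanging the two sides if necessary. Examples are
$$2\,\mathrm{CO}+\mathrm O_2\rightleftharpoons2\,\mathrm{CO}_2,\qquad\mathrm N_2+3\,\mathrm H_2\rightleftharpoons2\,\mathrm{NH}_3.$$

It also covers every adsorption reaction, meaning $a\ge1$ and $a'=0$, with $b'-b<\frac32a$. Vacant sites may be counted among the surface species. This includes all site-conserving adsorption reactions, for which $b=b'$.

### 5.2. Linear sorption with a surface reaction of arbitrary order

Let $m_1=m_2$ and $F=0$, and consider
$$G_j=k_j^{\rm de}v_j-k_j^{\rm ad}u_j,\qquad H_j=-G_j+\mu_jR(v),\qquad R(v)=k_+v^\beta-k_-v^{\beta'},$$
with $b\ne b'$. Models of this type are studied in [BKMS] under a triangular condition, which we do not need.

Condition (E) holds with $R(v^*)=0$ and $u_j^*=k_j^{\rm de}v_j^*/k_j^{\rm ad}$. The fluxes are linear, which gives (II) and the volume rows of (I).

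We may assume that $b>b'$ and $\mu_1<0$. Up to terms of linear growth,
$$H_1=\frac{\mu_1}{\theta(b'-b)}\Big(\sum_iG_i+\theta\sum_jH_j\Big),\qquad H_j-\frac{\mu_j}{\mu_1}H_1=0.$$
The coefficient in the first identity is positive. So (I) holds and Theorem 1.2 applies.

### 5.3. Cooperative binding followed by membrane association

Consider the network
$$2\,\mathcal U_1+\mathcal U_2\rightleftharpoons\mathcal V_1+\mathcal V_2,\qquad\mathcal V_1+\mathcal V_3\rightleftharpoons\mathcal V_4,$$
with mass-action rates $R_1$ and $R_2$. The reaction vectors are linearly independent. Hence the two rates have a common positive zero, and (E) holds. Condition (II) follows from $G_1,G_2\le Cv_1v_2$.

To check (I), order the species starting with $\mathcal V_3$ and then $\mathcal U_1$. The first row is $H_3=-R_2\le Cv_4$. The second is the identity
$$G_1+\frac{2\theta}{3-2\theta}H_3=\frac2{3-2\theta}\Big(\sum_iG_i+\theta\sum_jH_j\Big).$$
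Every other nonlinearity is a linear combination of $G_1=-2R_1$ and $H_3=-R_2$, which gives the remaining rows. Theorem 1.2 applies, although each flux has order at least two from above.
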